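\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PS}{\mathcal{P}_{4,5}}
\newcommand{\FF}[2]{$(\F_{#1},\F_{#2})$-partition}
\newcommand{\Ftf}{\FF{3}{4}}

\begin{document}

\title{A short proof that planar graphs without $4$-cycles and $5$-cycles split into two forests of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contrary to a conjecture of Steinberg, a planar graph without $4$-cycles and $5$-cycles need not be $3$-colorable.
Cho, Choi, and Park showed that its vertices can nevertheless be split into two induced forests, of maximum degree at most $3$ and at most $4$.
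Their proof has thirteen reducible configurations and seven discharging rules.

We give a self-contained proof with three reducible configurations and one rule.
We classify vertices by the number of components of their neighborhoods, and we add up charges over connected sets of vertices instead of balancing each vertex separately.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple.
Every planar graph has a proper coloring with four colors~\cite{AH,AHK}, and three colors are enough if it has no triangle~\cite{Gr}.
Steinberg (see~\cite{St}) proposed in 1976 that three colors are also enough for the class $\PS$ of planar graphs having no cycle of length $4$ or $5$.
Cohen-Addad et al.~\cite{CHKLS} found a counterexample.
One can still ask what is true for $\PS$ when the color classes may contain some edges.

For graph classes $\G_1$ and $\G_2$, a {\it $(\G_1,\G_2)$-partition} of a graph splits its vertices into two possibly empty sets, the first inducing a member of $\G_1$ and the second a member of $\G_2$.
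We write $\Delta_d$ for the graphs of maximum degree at most $d$, $\F$ for the forests, and $\F_d$ for $\F\cap\Delta_d$.
Table~\ref{table:known} lists some results on such partitions for $\PS$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|}
\hline
Partitions & References\\
\hline\hline
$(\Delta_1,\Delta_d)$ can fail, for every $d$ & Sittitrai and Nakprasit~\cite{SN}\\
$(\Delta_4,\Delta_4)$, $(\Delta_3,\Delta_5)$, $(\Delta_2,\Delta_9)$ & Sittitrai and Nakprasit~\cite{SN}\\
$(\Delta_2,\Delta_6)$ & Liu and Lv~\cite{LL}\\
$(\Delta_3,\Delta_3)$ & Li, Liu, and Lv~\cite{LLL}\\
\hline
$(\F_3,\F_4)$ & Cho, Choi, and Park~\cite{CCP}\\
$(\F_2,\F)$ & Tangjai et al.~\cite{TNNS}\\
\hline
\end{tabular}
\caption{Partitions of graphs in $\PS$}\label{table:known}
\end{table}

Our subject is the one entry that makes both parts acyclic and bounds both degrees.

\begin{thm}[Cho, Choi, and Park~\cite{CCP}]\label{thm:main}
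If $G\in\PS$, then $G$ admits an \Ftf.
\end{thm}

The later results in~\cite{LLL,TNNS} give up either acyclicity or one degree bound, and Yancey's theorem~\cite{Ya} on \FF{d_1}{d_2}s of sparse graphs requires $d_2\ge 2d_1+2$.
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one.
It uses thirteen reducible configurations and seven discharging rules, two of which have several subrules, and it tracks special faces at vertices of degrees $6$ through $10$.

We give a shorter proof, which uses no outside result except Euler's formula.
It rests on two changes.
First, when no triangle is monochromatic, a vertex shares its color with at most one vertex in each component of its neighborhood.
So we classify vertices by the number of these components, and the cases for individual large degrees disappear.
Second, we add up the charge over each connected cluster of vertices for which this number is at least four.
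A cluster of negative charge is a tree that is only loosely attached to the rest of the graph, and such a tree can be colored directly.

Several ingredients come from earlier work.
Our initial charges are those of~\cite{CCP} with the charges of the faces moved to the vertices.
The reductions at vertices of degree at most $3$, and the transfers of $1$ and $\frac12$, also have counterparts there.
Summing charge over the tree components of an induced subgraph is a known device; for example, Cranston and Yancey~\cite{CY} apply it to trees of vertices of degree $3$.

Section~\ref{sec:proof} states the three configurations and deduces Theorem~\ref{thm:main} from their absence.
Section~\ref{sec:rc} shows that they are reducible, and Section~\ref{sec:future} contains two questions.

We need a little terminology.
A vertex is a {\it $k$-vertex} if its degree is $k$; in {\it $k^+$-vertex} and {\it $k^-$-vertex}, the number $k$ is a lower and an upper bound on the degree.
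Let $G\in\PS$.
A {\it petal} of a vertex $v$ is the vertex set of a component of $G[N(v)]$, and $p(v)$ is the number of petals of $v$.
Since $G$ has no $4$-cycle, each petal is a single vertex or a pair of adjacent vertices.
Hence $p(v)\ge\deg(v)/2$, and $v$ lies on exactly $\deg(v)-p(v)$ triangles.
We call $v$ {\it big} if $p(v)\ge4$ and {\it small} otherwise.
In particular, $3^-$-vertices are small.

\section{Proof of Theorem~\ref{thm:main}: \Ftf}\label{sec:proof}

Suppose the theorem is false, and among the graphs in $\PS$ with no {\Ftf} choose $G$ with the fewest vertices.
Then $G$ is connected.
Degrees, petals, and the words big and small refer to $G$ unless stated otherwise.

\subsection{Reducible Configurations}

A vertex is {\it weak} if it is a $2$-vertex, or a $3$-vertex with exactly one big neighbor.
A {\it cluster} is the vertex set of a component of the subgraph induced by the big vertices.
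A {\it link} of a cluster $S$ is an edge $vy$ such that $v\in S$ and $y$ is small but not weak.
This link has {\it weight} $1$ if $y$ is a $3$-vertex, and weight $2$ otherwise.
Let $w(S)$ be the total weight of the links of $S$.

We show in Section~\ref{sec:rc} that $G$ contains none of the following.

\begin{enumerate}[label=\textbf{[C\arabic*]}]
\item\label{c1} (Lemma~\ref{lem:c1})
A $2^-$-vertex with at most one big neighbor, or a $3$-vertex with no big neighbor.
\item\label{c2} (Lemma~\ref{lem:c2})
A cluster $S$ that induces a tree, where $w(S)\le3$ and every vertex of $S$ has four petals.
\item\label{c3} (Lemma~\ref{lem:c3})
A cluster $S$ that induces a tree, where $w(S)\le1$, one vertex of $S$ has five petals, and all the others have four.
\end{enumerate}

By~\ref{c1}, $G$ has minimum degree at least $2$, and both neighbors of each $2$-vertex are big.

\subsection{Discharging}

Only vertices carry charge.
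The {\it initial charge} of $v$ is
\[
\mu(v)=\begin{cases}
-2 & \text{if $\deg(v)=2$,}\\
\deg(v)+p(v)-6 & \text{if $\deg(v)\ge3$.}
\end{cases}
\]

\begin{clm}\label{clm:euler}
The sum of the initial charges is negative.
\end{clm}

\begin{proof}
Let $G$ have $n$ vertices, $m$ edges, and $t$ triangles, and let $k$ of its $2$-vertices lie on triangles.
These $k$ vertices have $\mu(v)=\deg(v)+p(v)-5$, and all other vertices have $\mu(v)=\deg(v)+p(v)-6$.
Since $\sum_v p(v)=2m-3t$, the total charge is $4m-3t-6n+k$.

The $k$ vertices are pairwise nonadjacent.
Deleting them leaves a connected graph $G'$ with $n'=n-k$ vertices, $m'=m-2k$ edges, and $t'=t-k$ triangles, so the total charge equals $4m'-3t'-6n'$.
In passing to $G'$, a small vertex loses no neighbor, and a big vertex keeps a neighbor in each of its petals.
Thus $G'$ has minimum degree at least $2$.
Moreover, $G$ has a $4^+$-vertex by~\ref{c1}, and hence so does $G'$.
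In particular, $G'$ is not a triangle.

Embed $G'$ in the plane, with $f'$ faces.
No facial walk immediately reverses an edge, so a facial walk of length at most $5$ is a cycle, and therefore a triangle.
Each triangle bounds at most one face, so $2m'\ge6f'-3t'$.
Substituting $f'=2-n'+m'$ gives $4m'-3t'-6n'\le-12$.
\end{proof}

We move charge by a single rule, and write $\mu^*(v)$ for the resulting charge of $v$.

\begin{enumerate}[label=\textbf{R}]
\item\label{rule} Every big vertex gives $1$ to each adjacent weak vertex and $\frac12$ to each adjacent $3$-vertex that is not weak.
\end{enumerate}

\begin{clm}\label{clm:small}
If $v$ is small, then $\mu^*(v)\ge0$.
\end{clm}

\begin{proof}
A $2$-vertex starts with $-2$ and receives $1$ from each neighbor.
A $3$-vertex starts with at least $-1$.
By~\ref{c1}, it receives either $1$ from its only big neighbor or $\frac12$ from each of at least two big neighbors.
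A small $4^+$-vertex starts with at least $4+2-6=0$ and gives nothing away.
\end{proof}

\begin{clm}\label{clm:cluster}
If $S$ is a cluster, then $\sum_{v\in S}\mu^*(v)\ge0$.
\end{clm}

\begin{proof}
For $v\in S$, regard the term $\deg(v)$ of $\mu(v)$ as one unit for each edge at $v$.
Under~\ref{rule}, the vertex $v$ keeps this unit if the edge lies within $S$, keeps half the weight of the edge if it is a link, and keeps nothing if the edge goes to a weak vertex.
Let $e(S)$ be the number of edges of $G[S]$, and let $q=\sum_{v\in S}(p(v)-4)$, a non-negative integer.
Then
\[
\sum_{v\in S}\mu^*(v)=\sum_{v\in S}(p(v)-6)+2e(S)+\frac{w(S)}2
=q+\frac{w(S)}2+2\bigl(e(S)-|S|\bigr).
\]
This is non-negative unless the connected graph $G[S]$ is a tree, in which case it equals $q+w(S)/2-2$.
For a tree, \ref{c2} gives $w(S)\ge4$ when $q=0$, and \ref{c3} gives $w(S)\ge2$ when $q=1$.
When $q\ge2$ there is nothing to check.
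\end{proof}

The rule does not change the total charge, so Claims~\ref{clm:small} and~\ref{clm:cluster} contradict Claim~\ref{clm:euler}.
It remains to exclude the three configurations.

\section{Proofs for Reducible Configurations}\label{sec:rc}

A {\it coloring} assigns the colors $3$ and $4$ to some of the vertices of $G$.
A vertex of color $i$ is {\it overloaded} if more than $i$ of its neighbors have color $i$.
For $S\subseteq V(G)$, a coloring is {\it $S$-good} if it has no monochromatic cycle and all its overloaded vertices lie in $S$.
We shorten $\emptyset$-good to {\it good}.
By the choice of $G$, every proper induced subgraph of $G$ has a good coloring of all its vertices, but $G$ itself does not.

If no triangle is monochromatic, then each petal of a vertex $v$ contains at most one vertex with the color of $v$.
Therefore, in a coloring without monochromatic cycles,
\begin{equation}\label{eq:petal}
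\parbox{0.8\textwidth}{an overloaded vertex of color $i$ has at least $i+1$ petals that contain a vertex of color $i$.}
\end{equation}
In particular, a small vertex is never overloaded in such a coloring.

\begin{lem}\label{lem:greedy}
Let $x$ be uncolored in an $S$-good coloring.
Suppose that $x$ is a $2^-$-vertex with at most one big neighbor outside $S$, or a $3$-vertex with no big neighbor outside $S$.
Then $x$ can be colored so that the coloring remains $S$-good.
\end{lem}

\begin{proof}
If $x$ has a colored big neighbor outside $S$, give $x$ the other color.
Otherwise give $x$ a color that appears least often on its neighbors.
In both cases at most one neighbor has the color of $x$, and such a neighbor is small or lies in $S$.
So no monochromatic cycle is created, and by~\eqref{eq:petal} no vertex outside $S$ becomes overloaded.
\end{proof}

\begin{lem}\label{lem:c1}
The graph $G$ does not contain~{\rm\ref{c1}}.
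\end{lem}

\begin{proof}
If $x$ were such a vertex, then Lemma~\ref{lem:greedy} with $S=\emptyset$ would extend a good coloring of $G-x$ to $G$.
\end{proof}

The remaining two lemmas share their notation.
Let $S$ be a cluster that induces a tree, let $D$ be the set of weak vertices with a neighbor in $S$, and let $H=G-(S\cup D)$.
We use three facts.

\begin{enumerate}[label=(\alph*)]
\item\label{fa} The edges between $S$ and $H$ are exactly the links of $S$.
Since $G[S]$ is a tree, every cycle of $G-D$ that meets $S$ contains at least two links.
\item\label{fb} All neighbors of $S$ outside $S$ are small.
So coloring a vertex of $S$ keeps a coloring $S$-good, provided that it creates no monochromatic cycle.
\item\label{fc} Every vertex of $D$ meets the degree and neighbor conditions of Lemma~\ref{lem:greedy}.
So an $S$-good coloring whose uncolored vertices all lie in $D$ extends to an $S$-good coloring of all of $G$.
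\end{enumerate}

\begin{lem}\label{lem:c2}
The graph $G$ does not contain~{\rm\ref{c2}}.
\end{lem}

\begin{proof}
Suppose that $w(S)\le3$ and every vertex of $S$ has four petals.
Take a good coloring of $H$ with as many vertices of color $3$ as possible.
Then every vertex of color $4$ in $H$ has a neighbor of color $3$ in $H$, since otherwise we could recolor it.

Color the vertices of $S$ one at a time, using color $4$ unless this closes a monochromatic cycle, and color $3$ otherwise.
No cycle of color $4$ arises.
Each $v\in S$ that receives color $3$ lies on a cycle $C_v$ of $G-D$ whose other vertices have color $4$.
By~\ref{fa}, $C_v$ contains two links whose ends in $H$ have color $4$.
A cycle of color $3$ would have to pass through such a vertex $v$, and would contain two links whose ends in $H$ have color $3$.
Since there are at most three links, no such cycle arises either.
By~\ref{fb}, the coloring is $S$-good.

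Next, give color $4$ to every $2$-vertex whose two neighbors lie in $S$ and have different colors.
The coloring remains $S$-good, and we extend it to all of $G$ by~\ref{fc}.
Since $G$ has no good coloring, some $v\in S$ is overloaded.
By~\eqref{eq:petal}, $v$ has color $3$ and each of its four petals contains a vertex of color $3$.
The two neighbors $y_1,y_2$ of $v$ on $C_v$ have color $4$.
Hence they lie in distinct petals $\{y_1,z_1\}$ and $\{y_2,z_2\}$, where $z_1$ and $z_2$ have color $3$ and so are not on $C_v$.

We claim that each triangle $vy_iz_i$ contains either a link outside $C_v$ or a link of weight $2$ on $C_v$.
\begin{itemize}
\item Suppose that $z_i\notin D$.
By~\ref{fa} the triangle contains two links.
At least one of them is incident with $z_i$, and so is outside $C_v$.
\item Suppose that $z_i\in D$.
If $z_i$ were a $2$-vertex, then $y_i$ would be big and hence in $S$, so $z_i$ would have received color $4$.
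Thus $z_i$ is a $3$-vertex whose only big neighbor is $v$.
It follows that $y_i$ is small, so $y_i$ lies in $H$ and $vy_i$ is a link on $C_v$.
Now $y_i$ has four distinct neighbors: its two neighbors on $C_v$, the vertex $z_i$, and a vertex of color $3$ in $H$.
So $vy_i$ has weight $2$.
\end{itemize}
The cycle $C_v$ contains at least two links.
Beyond one unit of weight for each link on $C_v$, each of the two edge-disjoint triangles contributes a further unit.
Hence $w(S)\ge4$, a contradiction.
\end{proof}

\begin{lem}\label{lem:c3}
The graph $G$ does not contain~{\rm\ref{c3}}.
\end{lem}

\begin{proof}
Suppose that $w(S)\le1$, that $v\in S$ has five petals, and that the other vertices of $S$ have four.
By~\ref{fa}, no cycle of $G-D$ meets $S$.
Take a good coloring of $H$ and give color $4$ to all of $S\setminus\{v\}$.
This coloring is $S$-good by~\ref{fb}.

At most one petal of $v$ meets $H$, so we can choose two petals of $v$ contained in $S\cup D$.
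Leaving $v$ uncolored, we make each chosen petal $P$ monochromatic while keeping the coloring $S$-good.
\begin{itemize}
\item Suppose that $P$ contains a vertex $u\in S$, which has color $4$.
If $P$ has a second vertex $x$, then $x\in D$ because $G[S]$ is a tree.
Being weak with two big neighbors, $x$ is a $2$-vertex.
Give it color $4$; its only colored neighbor is $u$.
\item Suppose that $P$ is a single vertex of $D$.
Color it by Lemma~\ref{lem:greedy}.
\item Suppose that $P=\{x,y\}\subseteq D$.
Each of $x$ and $y$ has a small neighbor, so both are $3$-vertices whose only big neighbor is $v$.
Give both a color that is not on the third neighbor of $x$, the one outside $\{v,y\}$.
Then $x$ is on no monochromatic cycle.
Neither is $y$, since every cycle through $y$ contains $x$ or $v$.
All colored neighbors of $x$ and $y$ are small, so no vertex becomes overloaded.
\end{itemize}

Give $v$ color $3$ if both chosen petals have color $4$, and give $v$ color $4$ otherwise.
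Then uncolor every vertex of $D$ that has the color of $v$.
A monochromatic cycle through $v$ would now lie in $G-D$, which is impossible.
So the coloring is $S$-good by~\ref{fb}, and we extend it to all of $G$ by~\ref{fc}.

If $v$ has color $3$, then two of its five petals are entirely of color $4$.
If $v$ has color $4$, then one of its five petals is entirely of color $3$.
In both cases $v$ is not overloaded, by~\eqref{eq:petal}.
Every other vertex of $S$ has color $4$ and only four petals, so it is not overloaded either.
We have found a good coloring of all of $G$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Future Research Directions}\label{sec:future}

The difference between the degree bounds $3$ and $4$ matters only in Lemmas~\ref{lem:c2} and~\ref{lem:c3}.
Proving those two lemmas with both bounds equal to $3$ would therefore answer the following question, and would strengthen both Theorem~\ref{thm:main} and the result of~\cite{LLL}.
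We do not pursue it here.

\begin{ques}
Does every graph in $\PS$ admit an \FF{3}{3}?
\end{ques}

Lowering a bound to $2$ would affect the discharging as well, since a vertex with three petals could then be overloaded.
So our argument leaves open a question raised by Cho, Choi, and Park~\cite{CCP}.

\begin{ques}
Is there a constant $d$ for which all graphs in $\PS$ admit an \FF{2}{d}?
\end{ques}

\end{document}
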